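\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sing}{\operatorname{sing\,supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\begin{document}
\title{Spherical metrics with conical singularities, Hurwitz spaces, and finiteness of isospectral sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $\mathsf m$ be the round metric on $\C P^1$. We prove that, up to isometry, only finitely many surfaces $(X,f^*\mathsf m)$ have a given Laplace spectrum. Here $f$ is any nonconstant meromorphic function on any compact Riemann surface $X$. We prove the same for curvature $1$ surfaces with conical singularities and arbitrary holonomy in which every point is at distance less than $\pi/2$ from a diffracting conical point. Both results follow from a non-cancellation theorem for the wave trace, which holds on all curvature $1$ surfaces with conical singularities.

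\section{Introduction}

One of the main geometric uses of the determinant of the Laplacian is to control isospectral sets. Osgood, Phillips and Sarnak \cite{OPS} used it to show that isospectral sets of smooth closed surfaces are compact. For smooth surfaces of curvature $-1$ these sets are finite, by a theorem of McKean \cite{McKean}. In curvature $+1$ moduli appear only in the presence of conical singularities. The basic examples are the pullbacks $f^*\mathsf m$ of the round metric under meromorphic functions $f:X\to\C P^1$, which are parametrized by Hurwitz spaces. Kalvin and Kokotov \cite{KK} computed the determinant for these metrics; see \cite{Liou} for arbitrary ramification and \cite{Kalvin} for general conical metrics. The heat invariants of constant curvature polygons and orbisurfaces were found by U\c car \cite{Ucar}. However, heat invariants do not depend on the positions of the conical points, and the determinant imposes only one equation on them.

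The natural tool for recovering these positions is the wave trace. Its singularities lie at lengths of closed orbits, which may change direction at conical points \cite{Wunsch}. The leading contribution of such an orbit was found by Hillairet \cite{Hillairet} and Ford, Hassell and Hillairet \cite{FHH} on flat surfaces, and by Ford and Wunsch \cite{FW} for strictly diffractive orbits on conic manifolds without conjugate conical points. These works are the closest to ours. Two difficulties separate them from a finiteness theorem.
\begin{itemize}
\item Diffraction coefficients may vanish and have no fixed sign, so orbits of equal length might cancel. An isospectral set could lie entirely in the locus where lengths coincide, so genericity assumptions do not help.
\item In positive curvature conical points may be conjugate to each other. For the metrics $f^*\mathsf m$, moreover, the closed geodesics which avoid the conical points have lengths in $2\pi\Z$, and these lengths say nothing about the moduli.
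\end{itemize}

By a {\it spherical surface} we mean a closed connected oriented surface with a metric of curvature $1$ and finitely many conical points $p$, of angles $2\pi\theta_p$. Its spectrum is that of the Friedrichs Laplacian $\Delta$, with multiplicities. A conical point is {\it diffractive} if $1/\theta_p\notin\Z$, and is an {\it orbifold point} otherwise. A {\it saddle connection} is a geodesic segment with diffractive end points and no diffractive points inside.

Our main result is the analogue of McKean's theorem for Hurwitz spaces.
\begin{quote}
{\it Up to isometry, only finitely many surfaces $(X,f^*\mathsf m)$ have a given spectrum.}
\end{quote}
This is Theorem \ref{hurwitz}. Nothing is assumed about the genus, the degree, the ramification or the critical values. Thus an isospectral subset of a Hurwitz space consists of finitely many orbits of the rotation group.

Theorem \ref{small} gives finiteness for spherical surfaces of any genus and holonomy in which every point is at distance less than $\pi/2$ from a diffractive point. It implies finiteness for convex spherical surfaces without orbifold points. For completely arbitrary spherical surfaces we do not prove finiteness. We show in Theorem \ref{audible} that the spectrum bounds the genus, the number of conical points and their angles, and confines the lengths of all saddle connections shorter than $\pi$ to a finite set.

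The proof goes as follows. We first write the contribution of a closed orbit of length $T$ to the wave trace, to all orders, as an explicit integral. Its asymptotic expansion is encoded in a period, which is an analytic function of the time $t$. If the trace is smooth at $T$, the periods of the orbits of length $T$ add up to zero. We continue this identity through complex times from $t=T$ to $t=0$. There an orbit with two equal edges has a singularity of order $t^{-2}$ whose coefficient has a fixed sign, and is nonzero for the orbit running back and forth along a saddle connection. If $T<2\pi$, an orbit with one edge longer than all the others together has a weaker singularity, because no closed spherical polygon has such sides. This excludes cancellation at sufficiently many lengths.

The passage from oscillatory integrals to periods is classical, see Malgrange \cite{Malgrange} and \cite{AGV}. The idea of continuing contributions of classical paths in the complex action variable goes back to Balian and Bloch \cite{BB} and Voros \cite{Voros}. The way we localize the trace near conical points is taken from \cite{Wunsch,Hillairet}.

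\section{Closed orbits and their holonomy}

Geodesics are continued through orbifold points by means of the uniformizing charts. A {\it trajectory} is a unit speed curve which is geodesic except at diffractive points, where it may leave in any direction. A {\it closed orbit} $\gamma$ of length $T$ is a $T$-periodic trajectory, considered up to a shift of time. We write $n_\gamma$ for the ratio of $T$ to the least period. The $m\geq0$ passages through diffractive points during time $T$ are the {\it vertices} of $\gamma$, and the saddle connections between them are its {\it edges}.

\begin{lemma}\label{discrete}
For each $R$ the lengths not exceeding $R$ of saddle connections and of closed orbits form a finite set. Only finitely many saddle connections and closed orbits without vertices have length in $(0,R]\setminus\pi\Z$.
\end{lemma}
\begin{proof}
The lengths are bounded away from zero. A sequence of saddle connections of bounded length has a uniformly convergent subsequence. We may assume that all its members pass on the same side at each of the finitely many interior passages of the limit through a diffractive point. Then they develop to arcs of great circles with the same end points. So their lengths take finitely many values, and arcs of the same length outside $\pi\Z$ coincide. For closed orbits without vertices the same argument gives a common holonomy. It is the rotation along the developed great circle through an angle equal to the length, and it determines the circle unless this length is in $2\pi\Z$. The remaining closed orbits consist of boundedly many saddle connections.
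\end{proof}

Let $\gamma$ have edges of lengths $\ell_1,\dots,\ell_m$, and let the $j$-th vertex be the end of the $j$-th edge. Let $2\pi\theta_j$ be the conical angle there. We denote by $\varphi_j\in\R/2\pi\theta_j\Z$ the oriented angle from the ray along which $\gamma$ arrives to the ray along which it leaves. Thus $\varphi_j=0$ means that $\gamma$ turns back.

With the quaternion units $\mathbf i,\mathbf k$, put
\begin{equation}\label{G}
g_j=e^{\ell_1\mathbf k/2}e^{\alpha_1\mathbf i/2}\cdots e^{\ell_j\mathbf k/2}e^{\alpha_j\mathbf i/2},\qquad g=g_m,\qquad G_\gamma(\alpha)=\text{scalar part of }g .
\end{equation}
For $m=0$ put $G_\gamma=\cos(T/2)$. The points $P_j=g_j\mathbf i g_j^{-1}$, extended by $P_{j+m}=gP_jg^{-1}$, are the vertices of a broken line on the unit sphere with sides $\ell_j$ and turning angles $\alpha_j$. These formulas make sense for $\alpha\in\C^m$, with complexified quaternions and the complex bilinear scalar product $\langle\cdot,\cdot\rangle$.

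If $G_\gamma(\alpha)=\cos(\omega/2)\ne\pm1$, then $g=\cos(\omega/2)+\sin(\omega/2)\nu$ with $\langle\nu,\nu\rangle=1$, and conjugation by $g$ is the rotation through $\omega$ about $\nu$. Since $\partial_jg=P_jg/2$, we have
\begin{equation}\label{dG}
\partial_jG_\gamma=-\tfrac12\sin(\omega/2)\,y_j,\qquad y_j=\langle P_j,\nu\rangle=y_{j+m}.
\end{equation}
Conjugation by $\mathbf k$ shows that $G_\gamma$ is even. Hence
\begin{equation}\label{QH}
G_\gamma=\cos(T/2)+Q+H,\qquad Q\text{ a quadratic form},\quad H=O(|\alpha|^4).
\end{equation}
We call $\gamma$ {\it nondegenerate} if neither $T$ nor the length of a proper arc of $\gamma$ between two vertices belongs to $\pi\Z$.

\begin{lemma}\label{morse}
If $\gamma$ is nondegenerate, then $Q$ is nondegenerate on each coordinate subspace of $\R^m$.
\end{lemma}
\begin{proof}
Setting $\alpha_j=0$ merges two edges, so it suffices to treat $\R^m$ itself. Let a dot denote the derivative at $\alpha=0$ along a null vector of the Hessian. By \eqref{dG} all $\dot y_j$ vanish. Let $\nu_j$ be the pole of the great circle containing the $j$-th side. At $\alpha=0$ we have $\nu_j=\nu=\mathbf k$. The vector $\dot\nu_j-\dot\nu$ is orthogonal to $\mathbf k$, $P_{j-1}$ and $P_j$, so it vanishes, because $\sin\ell_j\neq0$. But $\nu_{j+1}$ is obtained from $\nu_j$ by the rotation through $\alpha_j$ about $P_j$. Therefore all $\dot\alpha_j$ vanish.
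\end{proof}

\section{Wave trace near the length of a closed orbit}

Put $A=\sqrt{\Delta+1/4}$, $U(t)=e^{-itA}$ and $W(t)=\Tr U(t)$. The distribution $W$ is determined by the spectrum. The sign $\equiv$ means equality modulo smooth functions, or modulo operators which map $\operatorname{Dom}A^{-k}$ to $\operatorname{Dom}A^k$ for all $k$ and depend smoothly on the parameters.

We use the following standard facts. Over the regular part of the surface $A$ is a pseudodifferential operator. By finite propagation speed, for small times $U(t)$ is determined modulo smoothing operators by the local geometry. Singularities travel along trajectories. At an orbifold point this is seen in the uniformizing chart. At a diffractive point $p$ it is the diffractive theorem of \cite{CT,MW}: a solution which is smooth along all rays arriving at $p$ at time $t_0$ is regular at $p$ near that time, and is smooth along all rays leaving $p$ at that time. The shift by $1/4$ does not affect these statements, since it multiplies $e^{-it\sqrt\Delta}$ by a function of $\sqrt\Delta$ which is a symbol of order zero.

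Let $K_\theta$ be the convolution kernel of $e^{-i\pi|J|}$, where $J=-i\partial_\varphi$ on $\R/2\pi\theta\Z$. Summation of the Fourier series gives
\begin{equation}\label{K}
K_\theta(\varphi)=\frac{i}{4\pi\theta}\Bigl(\cot\frac{\varphi-\pi+i0}{2\theta}-\cot\frac{\varphi+\pi-i0}{2\theta}\Bigr).
\end{equation}
We use the same notation for the corresponding meromorphic function. If $1/\theta\notin\Z$, its poles are simple and real. The residue is $i/2\pi$ on $\pi+2\pi\theta\Z$ and $-i/2\pi$ on the disjoint set $-\pi+2\pi\theta\Z$. For $\theta=1$ the distribution \eqref{K} is $\delta(\varphi-\pi)$.

Consider a trajectory passing through a conical point $p$ of angle $2\pi\theta$, with angle $\varphi$ from the incoming to the outgoing ray. Identify narrow sectors around these rays, preserving orientation, with sectors around two opposite rays issuing from a point of the round sphere. Let $R_\alpha$ be the rotation about that point, acting on functions, and let $U_0(t)$ be the group $U(t)$ of the sphere. Let $\chi$ be a cut-off function with small support, equal to $1$ near $0$.

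\begin{lemma}\label{passage}
Let $B_-$ and $B_+$ be pseudodifferential operators microsupported sufficiently close to the incoming and outgoing covectors at small distances $r_-$ and $r_+$ from $p$. For $t$ near $r_-+r_+$ we have
\begin{equation}\label{pass}
B_+U(t)B_-\equiv\int\chi(\alpha)K_\theta(\varphi+\alpha)\,B_+R_\alpha U_0(t)B_-\,d\alpha .
\end{equation}
The formula remains true if $U(t)$ and $U_0(t)$ are replaced by $U(t-s)\psi U(s)$ and $U_0(t-s)\psi U_0(s)$, where $0\leq s\leq t$ and $\psi$ is a smooth radial function which is constant near $p$.
\end{lemma}
\begin{proof}
By locality we may work on the surface $dr^2+\sin^2r\,d\varphi^2$, where $0\leq r\leq\pi$ and $\varphi\in\R/2\pi\theta\Z$. Its eigenfunctions are
$$e^{ij\varphi}(\sin r)^{|j|}C_n^{|j|+1/2}(\cos r),\qquad j\in\theta^{-1}\Z,\quad n\geq0,$$
where $C_n$ are the Gegenbauer polynomials. On such a function $A=|j|+n+1/2$, and the reflection $\iota:r\mapsto\pi-r$ acts as $(-1)^n$. Hence $U(\pi)=-i\,\iota\,e^{-i\pi|J|}$, and
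\begin{equation}\label{foot}
U(t)u=-iU(t-\pi)\,\iota\,(K_\theta*u).
\end{equation}
Let $u$ be in the range of $B_-$; we may assume that it is supported in the incoming sector. Measure the angle $\beta$ in each sector from its central ray. Near the outgoing meridian
$$(K_\theta*u)(r,\beta)=\int\chi(\alpha)K_\theta(\varphi+\alpha)\,u(r,\beta-\alpha)\,d\alpha .$$
On the sphere the corresponding expression is $u(r,\beta)$. The operator $B_+U(t-\pi)$ involves only propagation near the arc $r_+\leq r\leq\pi-r_-$ of the outgoing meridian, where the two surfaces are smooth and isometric. Comparing \eqref{foot} on the two surfaces gives \eqref{pass}.

If $s$ is close to $r_-$, then $\psi$ is constant near the singular support of the wave at time $s$. Otherwise $\psi$ acts while the wave is in the regular part, and by Egorov's theorem it can be absorbed in $B_-$ or $B_+$. The result is the same on both sides, since $R_\alpha$ commutes with $\psi$ and $U_0$.
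\end{proof}

For a closed orbit put
$$F_\gamma(\alpha)=\prod_{j=1}^mK_{\theta_j}(\varphi_j+\alpha_j).$$
We allow $\varphi_j=\pm\pi$ (geometric diffraction), in which case $F_\gamma$ contains the factor $(\alpha_j\pm i0)^{-1}$. Near $0$ the wave front set of $F_\gamma$ lies in the conormal bundles of coordinate subspaces. Thus for a nondegenerate orbit Lemma \ref{morse} gives
\begin{equation}\label{nonstat}
dG_\gamma(\alpha)\neq0,\qquad(\alpha,\pm dG_\gamma(\alpha))\notin\operatorname{WF}(F_\gamma)\qquad\text{for small real }\alpha\ne0 .
\end{equation}
From now on $\chi$ denotes a cut-off function on $\R^m$, with small support and equal to $1$ near $0$.

\begin{proposition}\label{trace}
Each positive point of $\sing W$ is the length of a closed orbit. If all closed orbits of length $T$ are nondegenerate, then there are finitely many of them, and near $t=T$
\begin{equation}\label{W}
W(t)\equiv-\frac{t}{8\pi}\sum_\gamma\frac1{n_\gamma}\int_{\R^m}\frac{\chi(\alpha)F_\gamma(\alpha)\,d\alpha}{G_\gamma(\alpha)-\cos\frac{t-i0}2}\,.
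\end{equation}
\end{proposition}
\begin{proof}
Finiteness follows from Lemma \ref{discrete}.

{\bf Step 1.} We localize the trace. Let $\psi_p$ be a radial cut-off function equal to $1$ near the conical point $p$, and let $\psi_0=1-\sum\psi_p$. Take a small $s$ exceeding the radii of their supports. By cyclicity
\begin{equation}\label{part}
W(t)=\Tr\psi_0U(t)+\sum_p\Tr U(s)\psi_pU(t-s).
\end{equation}
Modulo smoothing operators, the operators on the right take values in distributions supported in a compact subset of the regular part. Multiply them on the left by a fine microlocal partition of unity there. A term has smooth trace near $t=T$ unless the wave front relation of the operator at time $T$ meets the diagonal, that is, unless a closed orbit of length $T$ passes through the microsupport of the cut-off. This proves the first assertion.

In the remaining terms insert microlocal partitions of unity on the edges, and again discard the products which carry no closed orbit of length $T$. What is left is a sum over closed orbits $\gamma$ and over positions of the initial cut-off within one least period of $\gamma$. The inserted factors may be taken equal to the identity near $\gamma$ and supported close to it. We let the initial position run over the full length $T$ and divide by $n_\gamma$.

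{\bf Step 2.} Take thin strips around the edges of $\gamma$, each prolonged slightly beyond its ends. For small $\alpha\in\R^m$ glue consecutive strips near their common vertex with the rotation through $\alpha_j$. This gives a smooth annulus $Y_\alpha$ of curvature $1$. Its holonomy is the rotation \eqref{G}, up to a simultaneous change of the signs of all $\alpha_j$. So it contains a closed geodesic of length $\omega=\omega(\alpha)$ close to $T$, where $\cos(\omega/2)=G_\gamma(\alpha)$.

Apply Lemma \ref{passage} at each vertex. Each term becomes the integral, against $\chi F_\gamma\,d\alpha$, of the same expression on $Y_\alpha$. The functions $\psi_0,\psi_p$ are radial near the vertices, so they define a partition of unity on every $Y_\alpha$. We can therefore sum the initial cut-offs and undo \eqref{part} on $Y_\alpha$. The result is a distribution in $(t,\alpha)$ conormal to $\{t=\omega(\alpha)\}$. For $\alpha$ near $0$ all inserted factors equal the identity near the closed geodesic, so this distribution is the contribution $w(t,\omega)$ of that oriented geodesic to the wave trace of $Y_\alpha$. By \eqref{nonstat}, changing its amplitude away from $\alpha=0$ changes the integral by a smooth function. Thus $\gamma$ contributes $n_\gamma^{-1}\int\chi F_\gamma\,w(t,\omega(\alpha))\,d\alpha$.

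{\bf Step 3.} Near its closed geodesic $Y_\alpha$ is the quotient of the unrolled equatorial band of the sphere by the rotation $R_\omega$ along the equator. The density of $w$ is invariant under these rotations. Hence $w$ is $\omega/2\pi$ times the singular part at $t=\omega$ of
$$\Tr R_\omega U_0(t)=\sum_{l\geq0}e^{-it(l+1/2)}\frac{\sin(l+1/2)\omega}{\sin(\omega/2)}\equiv-\frac1{2\sin(\omega/2)\,(t-\omega-i0)} .$$
Comparing residues at $t=\omega$ we get $w\equiv-\frac t{8\pi}\bigl(\cos\frac\omega2-\cos\frac{t-i0}2\bigr)^{-1}$, smoothly in $\omega$. This proves \eqref{W}.
\end{proof}

\section{Periods of closed orbits and their asymptotics}

In this section $T=2L\notin\pi\Z$, all orbits are nondegenerate of length $T$, and $z=\cos(t/2)$. The times $t=T$ and $t=0$ correspond to $z=\cos L$ and $z=1$. Fix a sign $\kappa=\pm1$ and put
$$I_\gamma(\mu)=\int_{\R^m}\chi F_\gamma\,e^{i\kappa\mu(G_\gamma-\cos L)}\,d\alpha,\qquad\mu\to+\infty .$$
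Let $\mathcal J$ be the set of $j$ for which $F_\gamma$ has a pole along $\alpha_j=0$, and let
$$Z=\{\alpha\in\C^m:\ Q(\alpha)=1,\ \alpha_j\neq0\text{ for }j\in\mathcal J\}.$$
All cycles below are compact and have complex coefficients. If $\delta$ is an $(m-1)$-cycle in $Z$ and $h=z-\cos L$ is small, then $\sqrt h\,\delta$ deforms to a nearby cycle $\delta(z)$ in $\{G_\gamma=z\}$ which avoids the poles of $F_\gamma$. We write $d\alpha/dG_\gamma$ for the Gelfand--Leray form on this level set.

\begin{lemma}\label{period}
Let $m\geq1$. There is a cycle $\delta$ in $Z$ such that the period
$$\Pi_\gamma(z)=\int_{\delta(z)}F_\gamma\,\frac{d\alpha}{dG_\gamma}$$
has a convergent expansion $\Pi_\gamma=\sum_{d\geq1}c_dh^{d/2-1}$ for small $h>0$, and
\begin{equation}\label{I}
I_\gamma(\mu)\sim{\rm const}+\sum_{d\geq1}c_d\,\Gamma(d/2)\,e^{i\kappa\pi d/4}\mu^{-d/2}.
\end{equation}
The number $\int_\delta d\alpha/dQ$ is nonzero and depends only on $Q$ and $\kappa$.
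\end{lemma}
\begin{proof}
We take $\kappa=1$; the other case is the same. Let $\mathcal R=\C[\alpha][\alpha_j^{-1}:j\in\mathcal J]$. Regard its elements as distributions by reading $\alpha_j^{-n}$ as $(\alpha_j\pm i0)^{-n}$, with the sign that occurs in $F_\gamma$. This is compatible with differentiation and with multiplication by polynomials. The {\it weight} of a homogeneous $q\in\mathcal R$ is $d=\deg q+m$.

By Lemma \ref{morse}, condition \eqref{nonstat} holds for $Q$ and $q$ on all of $\R^m\setminus\{0\}$. So the oscillatory integral $E(q)=\int qe^{iQ}d\alpha$ is defined and vanishes on derivatives, and $\int qe^{i\mu Q}d\alpha=\mu^{-d/2}E(q)$. Differentiating in $\mu$ gives $E(Qq)=i(d/2)E(q)$. Therefore
$$\lambda(q)=\frac{E(Q^nq)}{i^{\,d/2+n}\,\Gamma(d/2+n)},\qquad d/2+n>0,$$
does not depend on $n$, and $\lambda(Qq)=\lambda(q)$. Also $\lambda(q)=0$ for $d=0$. Extended linearly, $\lambda$ is a functional on $\mathcal R/(Q-1)$, that is, on the algebraic forms $q\,d\alpha/dQ$ of top degree on the smooth affine variety $Z$.

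The exact forms are spanned by those with $q=\partial_jQ\,\partial_kq_1-\partial_kQ\,\partial_jq_1$, where $q_1\in\mathcal R$. For such $q$ the expression $Q^nqe^{iQ}$ is a divergence, so $\lambda(q)=0$. By Grothendieck's theorem \cite{Groth}, algebraic forms compute the cohomology of a smooth affine variety. Hence there is a cycle $\delta$ with $\lambda(q)=\int_\delta q\,d\alpha/dQ$. The last assertion of the lemma holds because $E(1)$ is a nonzero Gaussian integral.

For $q$ of weight $d>0$ we now have
\begin{equation}\label{laplace}
\int_{\sqrt h\delta}q\,\frac{d\alpha}{dQ}=\lambda(q)h^{d/2-1},\qquad\int qe^{i\mu Q}d\alpha=\int_0^\infty e^{i(\mu+i0)h}\lambda(q)h^{d/2-1}dh .
\end{equation}
Write $2\pi i\,\Pi_\gamma$ as the integral of $F_\gamma\,d\alpha/(Q+H-h)$ over the Leray tube around $\delta$, scaled by $\sqrt h$. Expanding in $H$ gives the convergent series
\begin{equation}\label{s1}
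\Pi_\gamma=\sum_{n\geq0}\frac{(-\partial_h)^n}{n!}\int_{\sqrt h\delta}F_\gamma H^n\frac{d\alpha}{dQ}.
\end{equation}
On the other hand,
\begin{equation}\label{s2}
I_\gamma(\mu)\sim\sum_{n\geq0}\frac{(i\mu)^n}{n!}\int F_\gamma H^ne^{i\mu Q}d\alpha ,
\end{equation}
where $F_\gamma H^n$ is expanded in homogeneous terms, all of weight at least $4n$.

To justify \eqref{s2}, note that a cut-off amplitude of weight at least $d$ contributes $O(\mu^{-d/2})$, uniformly for the phases $Q+\sigma H$ with $0\leq\sigma\leq1$. This follows by scaling on $|\alpha|\lesssim\mu^{-1/2}$, and by nonstationary phase on the dyadic shells outside, using Lemma \ref{morse}. Taylor's formula for $e^{i\mu H}$ with $n$ terms thus leaves a remainder $O(\mu^{n-2n})$.

By \eqref{laplace}, the terms of positive weight in \eqref{s2} are the Fourier--Laplace transforms of those in \eqref{s1}. A term of weight zero gives a constant in \eqref{s2} and zero in \eqref{s1}.
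\end{proof}

We continue the periods to $z=1$ along the following path. It starts at a real point slightly to the right of $\cos L$, runs in the upper half-plane close to the real axis, returns to the axis at a point $z_1<1$ close to $1$, and then follows the interval $[z_1,1)$. Since there are finitely many orbits, one path will serve for all of them.

We call an orbit {\it unbalanced} if $T<2\pi$ and one of its edges is longer than $T/2$.

\begin{lemma}\label{unbalanced}
If $\gamma$ is unbalanced, then $\Pi_\gamma$ continues analytically along the path, and $\int_{z_1}^1|\Pi_\gamma(z)|\,dz<\infty$.
\end{lemma}
\begin{proof}
Let $\ell$ be the length of the long edge, let $\|x\|=\operatorname{dist}(x,2\pi\Z)$, and put
$$\eta=\|\ell\|-(T-\ell)=\min(2\ell-T,\,2\pi-T)>0,\qquad\Sigma=\{x\in\R:\|x\|\geq\eta\}.$$

{\bf Step 1.} Let $\alpha$ be real. Mark a nonempty set of vertices, and let $d_1,\dots,d_n\in[0,\pi]$ be the distances between consecutive marked points $P_j$ over one period. Suppose the arc containing the long edge has length $\ell+x$. The corresponding distance is at least $\|\ell\|-x$, and the other distances add up to at most $T-\ell-x$. Hence
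\begin{equation}\label{polygon}
\pm d_1\pm\dots\pm d_n\in\Sigma\qquad\text{for all choices of signs}.
\end{equation}
A rotation of the sphere moves no point farther than its angle. So, by the case $n=1$, the rotation angle of $g$ also belongs to $\Sigma$.

{\bf Step 2.} In the variable $t=2\arccos z$ the path ends at $t=0$. Drop a short initial piece of it, on which $\Pi_\gamma$ is already defined. If $z_1$ is close to $1$, the rest is a compact piecewise smooth curve $t(u)$, $0\leq u\leq1$, disjoint from $\Sigma$. We claim that there is $\epsilon>0$ such that, whenever $u<1$ and $G_\gamma(\alpha)=\cos(t(u)/2)$,
\begin{equation}\label{PS}
|\Im\alpha_j|>\epsilon\quad\text{and}\quad|y_j|>\epsilon\qquad\text{for some }j .
\end{equation}
Here $y_j$ is given by \eqref{dG} with $\omega=t(u)$.

Suppose not. Then there is a sequence of such points along which $t(u)\to t_*\notin\Sigma$ and, for each $j$, either $\Im\alpha_j\to0$ or $y_j\to0$. Mark the vertices with $y_j\to0$. By periodicity we may assume that the unmarked $\alpha_j$ have real limits. If no vertex is marked, $g$ tends to a real rotation through $t_*$, which contradicts Step 1.

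Otherwise let $j<k$ be consecutive marked indices. The product $\langle P_j,P_k\rangle$ depends only on the angles with indices strictly between $j$ and $k$. So it tends to $\cos d$, where $d$ is the corresponding distance in a real broken line. The vectors $(P_j-y_j\nu)/\sqrt{1-y_j^2}$, with $j$ marked, are unit vectors in the nondegenerate complex plane $\nu^\perp$. Consecutive ones differ by a rotation about $\nu$ through a complex angle $\sigma$, where
$$\cos\sigma=\frac{\langle P_j,P_k\rangle-y_jy_k}{\sqrt{1-y_j^2}\sqrt{1-y_k^2}}\longrightarrow\cos d .$$
Over one period these angles add up to $t(u)$ modulo $2\pi$. Thus $t_*$ is congruent to a sum \eqref{polygon}, a contradiction. Note that no bound on $\nu$ or on the marked $\alpha_j$ was needed.

{\bf Step 3.} Consider the manifold $\{(u,\alpha):u<1,\ G_\gamma(\alpha)=\cos(t(u)/2)\}$. On the open subset where \eqref{PS} holds with a given $j$, define a vector field by
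$$\dot u=1,\qquad\dot\alpha_j=t'(u)/y_j,\qquad\dot\alpha_k=0\quad(k\ne j).$$
It is tangent to the manifold by \eqref{dG}. Glue these fields by a partition of unity. The resulting field is bounded, and $\alpha_j$ does not move while $|\Im\alpha_j|<\epsilon$. All poles of $F_\gamma$ lie on hyperplanes $\alpha_j={\rm const}\in\R$. Hence the flow carries the initial cycle along the whole path, and the cycles $\delta(z)$ stay in one compact semialgebraic set $\mathcal K\subset\C^m$ free of poles. This gives the analytic continuation.

{\bf Step 4.} We use two facts about sets definable in $\R_{\rm an}$, see \cite{DM,YC}. A continuous definable function is a definably trivial fibration over each complementary interval of a finite set. A bounded definable set of dimension at most $m$ has finite $m$-dimensional volume.

By the first fact $G_\gamma:\mathcal K\cap G_\gamma^{-1}((z_2,1))\to(z_2,1)$ is definably trivial for some $z_2<1$. Represent the class of $\delta(z)$ in one fibre by a definable cycle, and transport it by the trivialization. The resulting cycles are homologous to the $\delta(z)$ and sweep out a bounded definable $m$-chain. The function $F_\gamma$ is bounded on $\mathcal K$. By Fubini's theorem $\int_{z_2}^1|\Pi_\gamma|\,dz$ is at most a constant times the volume of this chain, which is finite.
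\end{proof}

\subsection{Explicit calculation for orbits with one or two edges}

Call a function {\it elementary} if it is a linear combination of functions
$$\frac{K_\theta(\varphi+\beta(z))}{\sin\frac{\beta(z)-\beta_0}2},\qquad\text{where}\quad a\cos\frac{\beta(z)-\beta_0}2=z,\quad a,\beta_0,\varphi\in\R,\quad0<|a|<1 .$$
For $z\notin[-|a|,|a|]$ the root $\beta(z)$ is simple and not real. So elementary functions continue analytically through the upper half-plane and are holomorphic at $z=1$. For $m=1$ we have $G_\gamma=\cos L\cos(\alpha_1/2)$, and $\Pi_\gamma$ is elementary.

\begin{lemma}\label{two}
There are a constant $C\neq0$ and a positive function $M(z)\geq{\rm const}/(1-z)$, depending only on $L$ and $\kappa$, with the following property. If $\gamma$ has two edges, both of length $L$, then $\Pi_\gamma$ continues along the path and
$$\Pi_\gamma(z)=Ck_\gamma M(z)+O\bigl((1-z)^{-1/2}\bigr),\qquad z\to1,$$
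where $k_\gamma\in\{0,1,2\}$. If $\gamma$ runs back and forth along a saddle connection, then $k_\gamma=2$.
\end{lemma}
\begin{proof}
With $c=\cos(L/2)$ and $s=\sin(L/2)$, formula \eqref{G} gives
$$G=G_\gamma=c^2\cos\frac{\alpha_1+\alpha_2}2-s^2\cos\frac{\alpha_1-\alpha_2}2 .$$
On the real plane $\alpha_1=x+iy$, $\alpha_2=-x+iy$ this is $c^2\cosh y-s^2\cos x$. For $\cos L<z<1$ its level set in the strip $|x|<\pi$ is an oval $O(z)$. The oval shrinks to the origin as $z\to\cos L$, and reaches the saddle points $(\pm\pi,0)$ as $z\to1$.

The first homology of the conic $\{Q=1\}$ is generated by the limit of the rescaled ovals. Thus $\delta$ is a multiple of this cycle plus small loops around the deleted points. By the last assertion of Lemma \ref{period}, the multiple is nonzero and is the same for all $\gamma$ under consideration.

For a real $p$ with $|p|<\pi$, the restriction of $G$ to the line $\alpha_1=p$ has the form $a\cos((\alpha_2-\beta_0)/2)$, where
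$$a^2=1-\sin^2L\cos^2(p/2)\in(0,1).$$
The same holds for $\alpha_2=p$. Hence the residues of $F_\gamma\,d\alpha/dG$ on these lines are elementary functions of $z$.

On $O(z)$ neither $\alpha_j$ takes a real value of modulus at least $\pi$. This remains true for the nearby cycles over our path, if the path is close to the real axis. So during the continuation the oval can cross only the finitely many polar lines $\alpha_j=p$ with $|p|<\pi$, and each crossing adds a residue. For real $z$ near $1$ we conclude that
$$\Pi_\gamma(z)=C'\oint_{O(z)}\frac{F_\gamma\,dl}{|\nabla G|}+\text{an elementary function},$$
where $dl$ is arc length in the $(x,y)$-plane and $C'\ne0$ is independent of $\gamma$.

As $z\to1$, the integrand is bounded away from the saddle points. Near $(\pm\pi,0)$ put $\zeta=\alpha_1\mp\pi$, so that $\alpha_2=\mp\pi-\bar\zeta$. The residues of \eqref{K} give
$$F_\gamma=-\frac{k^\pm}{4\pi^2|\zeta|^2}+O(|\zeta|^{-1}),$$
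$$k^\pm=\bigl([\varphi_1=0]-[\varphi_1=\mp2\pi]\bigr)\bigl([\varphi_2=0]-[\varphi_2=\pm2\pi]\bigr).$$
Here a bracket is $1$ if the equality holds modulo $2\pi\theta_j$, and is $0$ otherwise.

Each of the conditions $\varphi_1=0$ and $\varphi_2=0$ says that the second edge is the reverse of the first, so they are equivalent. Also $2\pi\notin2\pi\theta_j\Z$, because the vertices are diffractive. Hence $k^\pm=1$ for a back and forth orbit, and $k^\pm\in\{0,1\}$ for any other orbit.

Put $k_\gamma=k^++k^-$ and $C=-C'/4\pi^2$. Let $M(z)$ be the integral of $|\zeta|^{-2}|\nabla G|^{-1}dl$ over the part of $O(z)$ near one saddle point; by symmetry it is the same for both. There $|\nabla G|\asymp|\zeta|$, and $O(z)$ is close to a branch of a hyperbola at distance $\asymp\sqrt{1-z}$ from the saddle. Thus $M(z)\asymp(1-z)^{-1}$, and the remainder contributes $O((1-z)^{-1/2})$.
\end{proof}

\begin{proposition}\label{key}
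Let a spherical surface have a saddle connection of length $L\notin\frac\pi2\Z$. Suppose that each closed orbit of length $2L$ either has at most one vertex, or has two edges of length $L$, or is nondegenerate and unbalanced. Then $2L\in\sing W$.
\end{proposition}
\begin{proof}
All these orbits are nondegenerate, so \eqref{W} holds. The sum in \eqref{W} is a boundary value of the Cauchy transform of the compactly supported distribution $\sum n_\gamma^{-1}(G_\gamma)_*(\chi F_\gamma)$. By \eqref{nonstat} this distribution is smooth outside $\cos L$.

Suppose that $W$ is smooth at $2L$. Then the Fourier transform of the distribution decays rapidly in one direction. That is, $\sum n_\gamma^{-1}I_\gamma(\mu)=O(\mu^{-\infty})$ for one sign $\kappa$. For orbits without vertices $I_\gamma=1$. So \eqref{I} gives
$$\sum_{\gamma:\,m\geq1}n_\gamma^{-1}\Pi_\gamma(z)=0 .$$
Continue this identity along the path. By Lemmas \ref{unbalanced} and \ref{two}, the left side equals $CM(z)\sum k_\gamma/n_\gamma$ plus a function integrable up to $z=1$, where the sum is over the orbits with two edges of length $L$. The back and forth orbit makes this sum positive. Since $M$ is not integrable, we have a contradiction.
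\end{proof}

\section{Reconstruction of a surface from saddle connections}

\begin{lemma}\label{count}
Suppose that all saddle connections of a spherical surface have length at least $\epsilon$, where $0<\epsilon\leq\pi/2$. Then the genus, the number of conical points, their angles, and the number of saddle connections shorter than $\pi$ are bounded above in terms of $\epsilon$ and the area.
\end{lemma}
\begin{proof}
Let $r\leq\epsilon/2$ be the largest radius for which the open balls about the diffractive points are disjoint standard cones. If $r<\epsilon/2$, then some boundary point is an orbifold point or is the end of two radii. In a uniformizing chart at this point at least two disjoint balls touch. Their radii form a saddle connection of length $2r$, which is impossible. So $r=\epsilon/2$, and the area bounds the sum of the angles at the diffractive points. Since $\theta_p\leq1/2$ at orbifold points, the Gauss--Bonnet formula
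$${\rm Area}/2\pi=2-2\,{\rm genus}+\sum_p(\theta_p-1)$$
bounds the genus and the number of conical points.

Consider a sector of directions of angle at most $\epsilon/4$ at a diffractive point. Let $n(r)$ be the number of saddle connections starting in it which are shorter than $\pi$ and have length at most $r$. We claim that between any two of them with lengths in $(r,r+\epsilon/4]$ there is one of length at most $r$.

Otherwise their end points are joined by a path consisting of two radial segments and an arc of radius $r$, of total length at most $3\epsilon/4$. This path lies in one of the standard cones, so the two end points develop to the same point of the sphere. But distinct geodesics from a point of the sphere do not meet again before length $\pi$. This proves the claim. Hence $n(r+\epsilon/4)\leq2n(r)+1$, and the last bound follows.
\end{proof}

Let $V(x)$ denote the distance from $x$ to the set of diffractive points. The next lemma uses the Voronoi graph of $V$; see \cite{MP} for a detailed study of such graphs on spherical surfaces.

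\begin{lemma}\label{voronoi}
Fix a finite set $\Lambda\subset(0,\infty)$. Each of the following families contains finitely many isometry classes:
\begin{itemize}
\item[\rm(a)] spherical surfaces of a given area with $V<\pi/2$, on which all saddle connections shorter than $\pi$ have lengths in $\Lambda$;
\item[\rm(b)] surfaces $(X,f^*\mathsf m)$ with $f$ of a given degree $N\geq2$, on which all saddle connections of length at most $2\pi(N+1)$ have lengths in $\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $V<\pi$. Otherwise the exponential map at some point would extend to a covering of the surface by the round sphere, and all conical points would be orbifold points. The exponential map at $x$, taken in a uniformizing chart, immerses the open spherical disc of radius $V(x)$ in the complement of the diffractive points. Finitely many boundary points of this disc go to diffractive points. We call them the {\it sites} of $x$. Near $x$ the function $V$ is the least of the spherical distances to these sites.

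The points with at least two sites therefore form a finite geodesic graph. Its complement consists of one open disc for each diffractive point, so the graph is connected. As its vertices we take the orbifold points and the points with at least three sites. By Euler's formula and Lemma \ref{count}, the number of edges is bounded.

An edge develops into the bisector of its two sites. If $d$ is the distance between them, then along the edge
\begin{equation}\label{edge}
\cos V=\cos(d/2)\cos\xi,\qquad\xi_0\leq\xi\leq\xi_1,
\end{equation}
where $\xi$ is arc length, measured from the midpoint of the sites when $d<\pi$. The shortest paths from the points of the edge to its sites sweep out a piece of the surface. This piece is determined by $d$, $\xi_0$ modulo $2\pi$, and $w=\xi_1-\xi_0$. For $d=\pi$ it is a lune determined by $w$ alone. The surface is glued from the pieces according to one of finitely many schemes. So, when the graph has vertices, it suffices to show that there are finitely many possible pieces.

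{\bf Case} (a). By \eqref{edge} we may take $|\xi|<\pi/2$, so the graph has vertices. The chord between two sites of a vertex lies in its disc and gives a saddle connection shorter than $\pi$. Thus all distances between sites lie in $\Lambda$. Three sites determine the radius of the disc. A vertex with only two sites is an orbifold point of order two, and there $V=d/2$. Hence $d$ and the values of $V$ at the vertices lie in finite sets. By \eqref{edge}, so do $\xi_0$ and $\xi_1$.

{\bf Case} (b). There are no orbifold points. If the graph has no vertices, it is a circle and $X$ is a sphere with two critical points. Then $f$ is a cyclic covering, determined by the distance between its critical values, and this distance is in $\Lambda$.

Consider a vertex. If $V\ne\pi/2$ there, any two sites are joined inside the disc by an arc of a great circle: the short arc if $V<\pi/2$, and the long one if $V>\pi/2$. If $V=\pi/2$, consecutive sites are joined along the boundary of the disc. All these arcs give saddle connections shorter than $2\pi$. So the distances between sites lie in a finite set, and hence so do the values of $V$ at the vertices. Each period of $\xi$ sweeps out area $4\pi$, so $w\leq2\pi N$. By \eqref{edge} there are finitely many pieces with $d<\pi$.

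Let $d=\pi$. The two sites are the poles of the sphere, and $\xi$ is longitude. The discs centred on the edge are hemispheres, and together they form the immersed open lune $\xi_0-\pi/2<\xi<\xi_1+\pi/2$. Each end of the edge has a third site, which must lie on the corresponding boundary meridian of this lune. The distances $a,b\in(0,\pi)$ from these two sites to one pole lie in a finite set. If $w\notin\pi\Z$, the great circle through the two sites misses the poles, and following it across the lune gives a saddle connection. Its length $\ell$ satisfies $\ell\leq w+2\pi$ and
$$\cos\ell=\cos a\cos b-\sin a\sin b\cos w .$$
Since $\ell\in\Lambda$, there are finitely many possible values of $w$.
\end{proof}

\section{Finiteness of isospectral sets}

Isospectral surfaces have the same distribution $W$, and by Weyl's law the same area. By Lemma \ref{discrete} and Proposition \ref{trace}, the set $\sing W$ has finitely many points in each bounded interval.

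\begin{theorem}\label{audible}
{\rm(i)} Let $L<\pi$ be the length of a saddle connection on a spherical surface. Let $S$ be the additive semigroup generated by $0$ and the lengths of all shorter saddle connections. Then
\begin{equation}\label{alt}
2L\in\sing W\ \cup\ S\ \cup\ (\pi+S).
\end{equation}
{\rm(ii)} In any isospectral set of spherical surfaces the genus, the number of conical points and their angles are bounded above, and the lengths of all saddle connections shorter than $\pi$ belong to one finite set.
\end{theorem}
\begin{proof}
(i) Suppose that $2L\notin S\cup(\pi+S)$. In particular $L\ne\pi/2$ and $L\notin S$. A closed orbit of length $2L$ which has vertices must have an edge of length at least $L$.

If this edge has length exactly $L$, the rest of the orbit is a single edge, since $L\notin S$. If it is longer, the orbit is unbalanced, and the other edges have total length less than $L<\pi$. An arc of length $\pi$ between two vertices would then contain the long edge, and the complementary arc would give $2L-\pi\in S$. So the orbit is nondegenerate. Now Proposition \ref{key} applies.

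(ii) For the shortest saddle connection $S=\{0\}$. So \eqref{alt} gives a lower bound $\epsilon>0$ for the lengths of all saddle connections, depending only on the spectrum. Lemma \ref{count} gives the stated bounds. It also bounds the number $n$ of distinct lengths $L_1<\dots<L_n$ below $\pi$ on each surface. By \eqref{alt}, there are finitely many possibilities for $L_j$ once $L_1,\dots,L_{j-1}$ are given.
\end{proof}

\begin{theorem}\label{small}
Up to isometry, only finitely many spherical surfaces with $V<\pi/2$ have a given spectrum. The same is true for spherical surfaces all of whose conical angles lie in $(0,2\pi)\setminus\{2\pi/2,2\pi/3,\dots\}$.
\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{audible} and Lemma \ref{voronoi}(a).

A surface of the second kind has genus zero. If it has at most two conical points, it is the round sphere or has two antipodal conical points of equal angles \cite{Troyanov}, so it is determined by its area. Otherwise, by Alexandrov's theorem (see \cite{Alexandrov,LT}), it is the boundary of a convex polyhedron in $S^3$, possibly a doubly covered polygon, whose vertices are the conical points. A convex polyhedron containing two antipodal points is a suspension and has at most two vertices. So each face of our polyhedron lies in an open hemisphere and is the convex hull of its vertices. Every point of the face then has positive scalar product with one of these vertices. Thus $V<\pi/2$.
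\end{proof}

A surface $(X,f^*\mathsf m)$ may contain immersed hemispheres and conjugate conical points, and here we need saddle connections of all lengths.

\begin{theorem}\label{hurwitz}
Up to isometry, there are only finitely many surfaces $(X,f^*\mathsf m)$ with a given spectrum, where $X$ is a compact Riemann surface and $f$ is a nonconstant meromorphic function on $X$.
\end{theorem}
\begin{proof}
Suppose that $(X_n,f_n^*\mathsf m)$ are isospectral and pairwise non-isometric. We pass to subsequences without changing notation. The area determines the degree $N$, and $N\geq2$. By Theorem \ref{audible} we may assume that the number of critical points is constant, and all saddle connections have length at least some $\epsilon>0$. Number the critical points, and let $d_{ij}(n)\in[0,\pi]$ be the distance between the $i$-th and $j$-th critical values. We may assume that all $d_{ij}(n)$ converge.

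A saddle connection from the $i$-th to the $j$-th critical point projects to an arc of a great circle. So its length is one of the numbers
$$\ell_\tau(n)=\pm d_{ij}(n)+2\pi k,\qquad\tau=(i,j,\pm,k),\quad k=0,1,2,\dots$$
We say that $\tau$ occurs in $X_n$ if there is a saddle connection of this length between these points. By a diagonal argument, each $\tau$ either occurs for all large $n$ or occurs for no large $n$. Let $\mathcal T$ be the set of $\tau$ of the first kind. For $\tau\in\mathcal T$ put $\ell_\tau=\lim\ell_\tau(n)\geq\epsilon$.

We claim that $\ell_\tau(n)=\ell_\tau$ for all $\tau\in\mathcal T$ when $n$ is large. The difference $\ell_\tau(n)-\ell_\tau$ does not depend on $k$. So if the claim fails, then along a subsequence there are real numbers $\eta_n\neq0$, tending to zero, such that
$$\frac{\ell_\tau(n)-\ell_\tau}{\eta_n}\longrightarrow v_\tau\in[-1,1],\qquad\tau\in\mathcal T,$$
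and some $v_\tau$ is positive. The $v_\tau$ are bounded, and only finitely many $\tau$ have $\ell_\tau$ below a given bound. Hence the ratio $v_\tau/\ell_\tau$ attains a positive maximum, on a finite set $\mathcal T_0\subset\mathcal T$. We may assume that the same $\tau_0\in\mathcal T_0$ minimizes $\ell_\tau(n)$ over $\mathcal T_0$ for all $n$.

Put $L_n=\ell_{\tau_0}(n)$. This sequence converges and is eventually different from its limit. Since $\sing W\cup\pi\Z$ is closed and discrete,
\begin{equation}\label{smooth}
2L_n\notin\sing W\cup\pi\Z\qquad\text{for large }n .
\end{equation}

Consider a closed orbit of length $2L_n$ in $X_n$ with edges of types $\tau_1,\dots,\tau_m$, $m\geq1$. Only finitely many lists of types are possible. So for large $n$ all the $\tau_j$ are in $\mathcal T$, and the equality $\sum\ell_{\tau_j}(n)=2L_n$ is one which holds for infinitely many $n$. Passing to the limit in it and in its difference quotient, we get
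$$\sum_j\ell_{\tau_j}=2\ell_{\tau_0},\qquad\sum_jv_{\tau_j}=2v_{\tau_0}.$$
By maximality of the ratio all $\tau_j$ belong to $\mathcal T_0$. So every edge has length at least $L_n$, and the orbit has one edge or two edges of length $L_n$. Proposition \ref{key} gives $2L_n\in\sing W$, which contradicts \eqref{smooth}. The claim is proved.

It follows that, for large $n$, the saddle connections of $X_n$ of length at most $2\pi(N+1)$ have lengths in one finite set. By Lemma \ref{voronoi}(b) these surfaces fall into finitely many isometry classes, a contradiction.
\end{proof}

\begin{remark}
Finiteness in Theorem \ref{hurwitz} cannot be replaced by uniqueness. Take a Galois covering of $\C P^1$ with group ${\rm GL}_3(\mathbb F_2)$ whose set of critical values is preserved by no nontrivial isometry of the sphere. Its quotients by the stabilizers of a line and of a plane in $\mathbb F_2^3$ are isospectral, by Sunada's argument \cite{Sunada}. An isometry between them would cover an isometry of the sphere, hence the identity. This is impossible, because the two subgroups are not conjugate.
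\end{remark}

\end{document}
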